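# All-Order Gell-Mann–Okubo Relations from the Exact Solution of SU(3) Skyrmion Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The collective Hamiltonian of the SU(3) Skyrme model, including its flavor-breaking term, is solved by separation of variables. For any strength of the breaking and any number of colors, the masses of the ordinary baryons and of all their SU(3) rotation excitations are the solutions of two explicit continued-fraction equations. The wave functions are obtained as convergent series. The separation constant is a conserved deformation of the cubic Casimir operator. The solution determines the corrections to the Gell-Mann–Okubo relations to all orders, for the octet and the decuplet together. Its expansion extends the second-order relations of Yan and Meng and of Okubo to parameter-free relations valid through fourth order.

PACS numbers: 11.30.Rd, 12.39.Dc, 03.65.Ge

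---

At first order in flavor breaking, the baryon masses obey the Gell-Mann–Okubo relations (GOR) [1]. We measure the departures from them by

$$\delta m_8=2(M_N+M_\Xi)-3M_\Lambda-M_\Sigma,\qquad \delta m_{10}=M_\Omega-M_\Delta-3(M_{\Xi^*}-M_{\Sigma^*}).\tag{1}$$

The SU(3) Skyrme model reproduces GOR at first order [2]. At second order, Yan and Meng [3] obtained

$$\delta m_8=\tfrac{2}{13}(M_N+M_\Sigma-2M_\Lambda),\qquad \delta m_{10}=0,\tag{2}$$

the second equation being Okubo's relation [4]. They noted that a joint description of both multiplets requires the exact spectrum, which they considered accessible only numerically. The purpose of this paper is to obtain that spectrum analytically.

Several treatments go beyond Eq. (2). Park, Schechter and Weigel [5] carried the perturbation series to third order, the highest order known to us. Yabu and Ando [6] reduced the problem to as many as $2J+1$ coupled differential equations and integrated them numerically, which is the standard nonperturbative method [7]. Expansions in $1/N_c$ keep the full strange mass but stop at order $1/N_c$ [8, 9]. Formulas for arbitrary $N_c$ are known at first order in the breaking [10]. The solution below involves no expansion in either parameter.

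Some of the ideas we use come from other problems. Continued fractions are a classical tool for a single equation of spheroidal type [11], the type that also governs the quantum Lagrange top [12]. Without flavor breaking, the coupled equations on SU(3)/U(2) were solved with two Casimir operators in Ref. [13]. The integrability of generalized Lagrange tops [14] and the Baxter equations of integrable chains [15] suggested the form of our answer. The new step is the separation of the coupled equations in the presence of flavor breaking.

In the notation of Ref. [3], the breaking term is $m[1-D_{88}(A)]$ with $A\in\mathrm{SU}(3)$, and $b^2$ is the moment of inertia for rotations into strange directions. Since $D_{88}=\frac12(3|A_{33}|^2-1)$, the mass of a state of spin $J$ is

$$M=M_J+\frac{\epsilon}{2b^2},\qquad h\Psi=\epsilon\Psi,\qquad h=C_2+\kappa\,(1-|A_{33}|^2),\qquad \kappa=3mb^2.\tag{3}$$

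Here $M_J$ depends only on the spin, and $C_2$ is the quadratic Casimir operator. The Wess–Zumino term fixes the right hypercharge at $N_c/3$.

We work in a nonempty sector of given strangeness $S$, isospin $I$ and spin $J$, and take the highest-weight components in isospin and spin. Define the integers

$$\mu_{1,2}=\tfrac12(N_c+S)\pm I,\qquad \nu_{1,2}=\tfrac12N_c\pm J,\qquad \ell=\max(\mu_2,\nu_2),$$

$$\alpha=\mu_1-\ell,\qquad \beta=\nu_1-\ell,\qquad q=|\mu_2-\nu_2|,\qquad \sigma=N_c-3\ell,\tag{4}$$

$$r=\min(\alpha,\beta)\ge0,\qquad s=\max(\alpha,\beta),\qquad k=s-q-\sigma .$$

One has $k=\max(\mu_1,\nu_1)-\nu_1+\mu_2\ge\mu_2$. Thus $k\ge0$ whenever $2I\le N_c+S$, which covers the octet, the decuplet and all their rotation excitations. Sectors with $k<0$ are treated at the end. Finally, introduce the polynomials

$$P(x)=\Big(x-\frac\sigma3\Big)^3-(\epsilon+1)\Big(x-\frac\sigma3\Big)+\tau,\qquad F(x)=(x+1)(x+1+q)(x-\alpha)(x-\beta).\tag{5}$$

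**Theorem.** *Let $k\ge0$ and let $\kappa\neq0$ be real. Then $\epsilon$ is an eigenvalue of $h$ in the sector $(S,I,J)$ if and only if, for some complex $\tau$,*

$$P(0)+\cfrac{\kappa F(0)}{P(1)+\cfrac{\kappa F(1)}{\ddots+\cfrac{\kappa F(r-1)}{P(r)}}}=0,\tag{6}$$

$$P(s+1)+\cfrac{\kappa F(s+1)}{P(s+2)+\cfrac{\kappa F(s+2)}{P(s+3)+\cdots}}=0.\tag{7}$$

*For $r=0$, Eq. (6) reads $P(0)=0$. An eigenfunction is given by Eq. (19).*

We first put the two conditions in a form without denominators. Let $W_i^j$ be the tridiagonal determinants defined by

$$W_i^j=P(j)W_i^{j-1}+\kappa F(j-1)W_i^{j-2},\qquad W_i^{i-1}=1,\quad W_i^{i-2}=0,$$

and put $\gamma_x=x^3e^{-\sigma/x}$. For $i\geq1$ the ratios $d_j=W_i^j/\prod_{x=i}^j\gamma_x$ satisfy

$$d_j=[1+O(j^{-2})]\,d_{j-1}+O(j^{-2})\,d_{j-2}.$$

They are therefore bounded and converge to a limit $\mathcal W_i$, and $\mathcal W_i\to1$ as $i\to\infty$. Expansion along the first row gives

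$$\gamma_x\mathcal W_x=P(x)\mathcal W_{x+1}+\kappa F(x)\mathcal W_{x+2}/\gamma_{x+1}.\tag{8}$$

The left sides of Eqs. (6) and (7) are $W_0^r/W_1^r$ and $\gamma_{s+1}\mathcal W_{s+1}/\mathcal W_{s+2}$. Since $F\ne0$ at the arguments that occur, a numerator and its denominator cannot vanish together. The conditions are thus equivalent to

$$W_0^r=0,\qquad \mathcal W_{s+1}=0.\tag{9}$$

The proof now takes five steps.

*(i) Polynomial form of $h$.* Let $\mathcal P$ be the span of the monomials $u^iv^{\alpha-i}w^{\beta-i}z^j$ with $0\le i\le r$ and $j\ge0$. Let $d$ be the total degree operator, and put $K=d-q-\sigma$, so that $K\ge k\ge0$. To a homogeneous $f\in\mathcal P$ assign the wave function

$$\hat f(A)=f(A_{11},A_{13},A_{31},A_{33})\;\bar B^{\,q}\,\bar A_{33}^{\,K},\tag{10}$$

where $B=A_{23}$ if $\mu_2<\nu_2$ and $B=A_{32}$ otherwise. Extend this map linearly. Every factor has highest weight in isospin and spin, and adding the weights shows that $\hat f$ belongs to the sector.

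The map is injective, even on series with absolutely summable coefficients. Up to a common factor, the monomial above is sent to $\zeta^{r-i}t^j$, where $t=|A_{33}|^2$ and $\zeta=A_{13}A_{31}\bar A_{33}/A_{11}$. For a real rotation with Euler angles $\varphi,\vartheta,\varphi'$,

$$t=\cos^2\vartheta,\qquad \zeta=-\frac{\sin^2\vartheta\cos\vartheta}{\cos\vartheta-\tan\varphi\tan\varphi'} .$$

So $\zeta$ takes infinitely many values at each $t\in(0,1)$, and a vanishing series has vanishing coefficients.

On the functions (10), $C_2=\frac12\sum E_{ij}E_{ji}-\sigma^2/6$. The U(3) generators act by $E_{ij}A_{ac}=\delta_{ja}A_{ic}$ and $E_{ij}\bar A_{ac}=-\delta_{ia}\bar A_{jc}$. The operator $\frac12\sum E_{ij}E_{ji}$ has three contributions. On the factor $f$ it acts as

$$L=\tfrac12\sum_{i,j,a,c\in\{1,3\}}A_{ic}A_{aj}\frac{\partial^2}{\partial A_{ij}\,\partial A_{ac}}+\tfrac32\,d .$$

The factor $\bar B^q\bar A_{33}^K$ lies in a conjugate symmetric representation and contributes $\frac12(K+q)(K+q+2)$. The cross term follows from unitarity:

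$$\sum_{i,j}(E_{ij}A_{ac})(E_{ji}\bar A_{a'c'})=-\delta_{aa'}\delta_{cc'} .$$

Multiplication of $\hat f$ by $|A_{33}|^2$ corresponds to multiplication of $f$ by $z$. With $\partial=\partial/\partial z$, we find that $h$ acts on $\mathcal P$ as

$$h=h_d-\partial K+\kappa(1-z),\qquad h_d=L+\tfrac12(K+q+1)^2-\tfrac12-\tfrac16\sigma^2.\tag{11}$$

*(ii) A complete basis.* The matrix elements of the $p$-th symmetric power of $\begin{pmatrix}u&v\\w&z\end{pmatrix}$ are proportional to

$$g^p_{ij}=\sum_a\frac{u^a\,v^{i-a}\,w^{j-a}\,z^{p-i-j+a}}{a!\,(i-a)!\,(j-a)!\,(p-i-j+a)!},$$

where terms with negative exponents are omitted. The matrix elements of the irreducible polynomial representations of GL(2) form a basis of the polynomials in $u,v,w,z$. Hence $\mathcal P$ has the basis

$$f_{xy}=(uz-vw)^y\,g^{\,x-y-1}_{\alpha-y,\,\beta-y},\qquad x\ge s+1,\quad 0\le y\le r.\tag{12}$$

We set $f_{xy}=0$ outside this range. The polynomial $f_{xy}$ has degree $x+y-1$ and belongs to the representation $(x-1,y)$. Since $L$ is the GL(2) Casimir operator plus $d/2$,

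$$Lf_{xy}=\tfrac12(x^2+y^2-1)f_{xy},\qquad h_df_{xy}=c_{xy}f_{xy},$$

$$c_{xy}=\tfrac12\big[x^2+y^2+(\sigma-x-y)^2\big]-1-\tfrac16\sigma^2,\qquad (x-y)(c_{xy}-\epsilon)=P(x)-P(y).\tag{13}$$

By the Peter–Weyl theorem and the branching rule, the sector contains one state for each U(3) highest weight $\lambda$ that has $\sum\lambda_i=N_c$ and interlaces both $\mu$ and $\nu$. These weights are

$$\lambda=(x-1+\ell,\;y+\ell,\;\sigma-x-y+1+\ell),$$

with $x,y$ in the range (12), and they have $C_2=c_{xy}$. At $\kappa=0$ the operator (11) is triangular in the basis (12), with the same eigenvalues and the same finite multiplicities. The image of $\mathcal P$ therefore contains every eigenfunction of $C_2$ in the sector, and so it is dense.

*(iii) Separation.* The term $\partial K$ couples $x$ and $y$, because $K$ depends on $x+y$. A shift of $z$ removes this coupling. Conjugation by $e^{\partial}$ gives

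$$z\to z+1,\qquad K\to K+\partial,\qquad L\to L+[\partial,L]+\tfrac12\partial^2,$$

where we used that the only term of $L$ quadratic in $z$ is $\frac12z^2\partial^2$. From $[\partial,K]=\partial$ we also get

$$\tfrac12(K+q+1)^2\to\tfrac12(K+q+1)^2+\partial\,(K+q+\tfrac12)+\tfrac12\partial^2,\qquad -\partial K\to-\partial K-\partial^2 .$$

Both $\partial K$ and $\partial^2$ cancel in the sum, leaving

$$\tilde h\equiv e^{\partial}he^{-\partial}=h_d+[\partial,L]+(q+\tfrac12)\partial-\kappa z.\tag{14}$$

To apply this operator to the basis, we use $\partial g^p_{ij}=g^{p-1}_{ij}$ and

$$(p+1)\,z\,g^p_{ij}=(p+1-i)(p+1-j)\,g^{p+1}_{ij}+(uz-vw)\,g^{p-1}_{i-1,j-1},$$

$$(p+1)\,u\,g^p_{ij}=(i+1)(j+1)\,g^{p+1}_{i+1,j+1}+(uz-vw)\,g^{p-1}_{ij}.$$

For the coefficient of $u^{a_1}v^{a_2}w^{a_3}z^{a_4}$, the first identity reduces to

$$a_4(a_1+a_2+a_3+a_4)=(a_3+a_4)(a_2+a_4)+a_1a_4-a_2a_3 .$$

The second reduces to the same equation with $a_1$ and $a_4$ exchanged. It follows that

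$$(x-y)\,zf_{xy}=(x-\alpha)(x-\beta)f_{x+1,y}+f_{x,y+1},$$

$$(x-y)\,\partial f_{xy}=x\,f_{x-1,y}+y(y-1-\alpha)(y-1-\beta)f_{x,y-1}.\tag{15}$$

Replacing $\partial$ by $[\partial,L]$ multiplies the two terms in the last line by $x-\frac12$ and $y-\frac12$ respectively. Equations (13)–(15) now give

$$\begin{aligned}(x-y)(\tilde h-\epsilon)f_{xy}={}&\big[P(x)f_{xy}+x(x+q)f_{x-1,y}-\kappa(x-\alpha)(x-\beta)f_{x+1,y}\big]\\&-\big[P(y)f_{xy}-F(y-1)f_{x,y-1}+\kappa f_{x,y+1}\big]\\ \equiv{}&(T_1f)_{xy}-(T_2f)_{xy}.\end{aligned}\tag{16}$$

The variables are separated: the tridiagonal matrix $T_1$ acts only on $x$, and $T_2$ acts only on $y$. Both contain $\tau$ as an additive constant, and $\det T_2=W_0^r$.

Let $\phi_{xy}$ be the wave function assigned to $e^{-\partial}f_{xy}$. Equation (16) holds with $h,\phi$ in place of $\tilde h,f$. Summing the absolute values of the coefficients of $e^{-\partial}f_{xy}$ gives

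$$|\phi_{xy}(A)|\le \frac{3^y\,5^{\,x-y-1}}{(x-y-1)!}.\tag{17}$$

*(iv) Necessity.* Let $\Psi$ be an eigenfunction with eigenvalue $\epsilon$, and put $\chi_{xy}=\langle\Psi|\phi_{xy}\rangle$. This array is bounded by Eq. (17), is nonzero by step (ii), and obeys $T_1\chi=T_2\chi$ by Eq. (16).

The finite matrix $T_2$ commutes with $T_1$. Applying a suitable polynomial in $T_2$ turns $\chi$ into an eigenvector of $T_2$ while keeping these three properties. Choose $\tau$ so that the eigenvalue is zero. Then $W_0^r=0$ and $T_1\chi=0$. The last equation is solved by

$$\chi_{j+1,y}=\chi_{s+1,y}\,W_{s+1}^j\Big/\prod_{x=s+1}^{j}\kappa(x-\alpha)(x-\beta),$$

and $\chi_{s+1,y}\ne0$ for some $y$. Since $\gamma_x/[(x-\alpha)(x-\beta)]\to\infty$, the array can be bounded only if $\mathcal W_{s+1}=0$.

*(v) Sufficiency.* Assume Eq. (9). Choose a row vector $V\ne0$ with $VT_2=0$, and put

$$U_x=\mathcal W_{x+1}\prod_{j=s+1}^{x-1}\frac{\kappa(j-\alpha)(j-\beta)}{\gamma_{j+1}}.\tag{18}$$

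Equation (8) gives $(UT_1)_x=0$ for $x>s+1$, and together with $\mathcal W_{s+1}=0$ it gives the same for $x=s+1$. The sequence $U_x$ is nonzero for large $x$ and decays factorially. Define

$$\Psi=\sum_{x\ge s+1}\ \sum_{y=0}^r(x-y)\,U_xV_y\,\phi_{xy}.\tag{19}$$

By Eqs. (16) and (17), this series converges uniformly, and so does the series obtained by applying $h$ to each term. Because $h$ is a closed operator,

$$(h-\epsilon)\Psi=\sum_{x,y}\big[(UT_1)_xV_y-U_x(VT_2)_y\big]\phi_{xy}=0 .$$

The entire function $\sum(x-y)U_xV_yf_{xy}$ is nonzero, because the $f_{xy}$ are independent and finitely many in each degree. Its translate in $z$ is then nonzero, and $\Psi\neq0$ by step (i). This proves the theorem. ∎

We now set $N_c=3$ and derive the mass relations. At $\kappa=0$, each octet or decuplet baryon is the nondegenerate lowest level of its sector and corresponds to $P(0)=P(s+1)=0$. The third root of $P$ is negative, so no denominator in Eqs. (6) and (7) vanishes. The implicit function theorem gives a unique analytic solution $\epsilon(\kappa),\tau(\kappa)$ through this point, and by the theorem it is the level of that baryon. Its series through $\kappa^j$ requires only the first $j$ numerators of each fraction.

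**1) The baryon-octet case.** Here $\sigma=0$ and $\beta=1$. The pair $(\alpha,q)$ equals $(1,0)$, $(0,0)$, $(1,1)$, $(0,1)$ for $N$, $\Lambda$, $\Sigma$, $\Xi$. Write $\epsilon=3+\eta$, so that $P(x)=x^3-(4+\eta)x+\tau$.

For $\Lambda$ and $\Xi$, Eq. (6) gives $\tau=0$, and Eq. (7) becomes

$$\eta=\cfrac{(3+q)\kappa}{5-\eta+\cfrac{2(4+q)\kappa}{12-\eta+\cfrac{3(5+q)\kappa}{21-\eta+\cdots}}}\,.\tag{20}$$

The $j$-th numerator is $j(j+2+q)\kappa$, and the $j$-th denominator begins with $j(j+4)-\eta$.

For $N$ and $\Sigma$ the two equations are

$$\tau(3+\eta-\tau)=(1+q)\kappa,\qquad 2\eta-\tau=\cfrac{3(3+q)\kappa}{P(3)+\cfrac{16(4+q)\kappa}{P(4)+\cdots}}\,,\tag{21}$$

with $j$-th numerator $j^2(j+2)(j+2+q)\kappa$.

Equations (3), (20) and (21) express four masses through the three constants $M_{1/2}$, $b^2$ and $\kappa$. They are the exact octet mass relation of the model, in parametric form.

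To expand them, put $\eta=\sum_{j\ge1}\eta_j\kappa^j$ and match powers of $\kappa$. The separation constants are

$$\tau_N=\frac\kappa3-\frac{2\kappa^2}{135}+\frac{13\kappa^3}{30375}+\frac{902\kappa^4}{47840625}+\cdots,\qquad \tau_\Sigma=\frac{2\kappa}3-\frac{2\kappa^2}{135}-\frac{16\kappa^3}{30375}+\frac{458\kappa^4}{47840625}+\cdots,$$

and the levels have the following coefficients.

| | $15\,\eta_1$ | $3375\,\eta_2$ | $5315625\,\eta_3$ | $1913625000\,\eta_4$ |
|---|---|---|---|---|
| $N$ | 7 | −43 | 953 | 36337 |
| $\Lambda$ | 9 | −27 | −486 | 9477 |
| $\Sigma$ | 11 | −37 | −2294 | 2557 |
| $\Xi$ | 12 | −18 | −972 | −8343 |

Since $\kappa/2b^2=\frac32m$ and $\kappa^2/2b^2=\frac92m^2b^2$, the first two columns reproduce the octet masses of Ref. [3].

Define the measurable quantities

$$\Gamma_8=2M_\Lambda-M_N-M_\Sigma,\qquad \rho_8=\frac{\Gamma_8}{M_\Sigma-M_N}.$$

The table gives

$$2b^2\,\delta m_8=-\frac{4\kappa^2}{3375}+\frac{1238\,\kappa^3}{1771875}+\frac{\kappa^4}{76545}+O(\kappa^5),$$

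$$2b^2\,\Gamma_8=\frac{26\kappa^2}{3375}+\frac{41\kappa^3}{590625}-\frac{997\kappa^4}{95681250}+O(\kappa^5),\qquad \rho_8=\frac{13\kappa}{450}\Big(1+\frac{16\kappa}{6825}\Big)+O(\kappa^3).$$

Eliminating $b^2$ and $\kappa$, we obtain

$$\delta m_8=\Gamma_8\left[-\frac2{13}+\frac{49020}{15379}\,\rho_8+\frac{9638100}{18193357}\,\rho_8^2\right]+O(m^5).\tag{22}$$

The first term is the octet relation in Eq. (2).

The observed masses give $\Gamma_8\simeq99$ MeV and $\rho_8\simeq0.39$. The three terms of Eq. (22) are then about $-15$, $+124$ and $+8$ MeV, while the observed $\delta m_8$ is $-26$ MeV. The third-order term is eight times the second-order term and has the opposite sign. A positive $\delta m_8$ also follows from the $1/N_c$ mass formula of Ref. [9].

The closeness of the first term to the data therefore does not survive the next order, and it cannot by itself serve as evidence for the rotation excitations. The sum of the three terms should not be read as a prediction either. At the physical strength of the breaking one should use Eqs. (20) and (21).

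**2) The baryon-decuplet case.** Let $n=-S=0,1,2,3$ label $\Delta,\Sigma^*,\Xi^*,\Omega$. Then $(\alpha,\beta,q,\sigma)=(3-n,3,0,3)$. With $\epsilon=6+\eta$ and $\theta=P(0)$,

$$P(x)=x(x+1)(x-4)-\eta x+\theta,\qquad F(x)=(x+1)^2(x-3)(x-3+n).$$

The exact equations are

$$-\theta=\cfrac{3(3-n)\kappa}{P(1)+\cfrac{8(2-n)\kappa}{P(2)+\cfrac{9(1-n)\kappa}{P(3)}}}\,,\qquad 4\eta-\theta=\cfrac{25(n+1)\kappa}{P(5)+\cfrac{72(n+2)\kappa}{P(6)+\cdots}}\,,\tag{23}$$

where the first fraction ends at its first vanishing numerator. Matching powers of $\kappa$ gives

$$\theta=\frac{3-n}{2}\kappa-\frac{(3-n)(5-n)}{144}\kappa^2-\frac{(n+1)(3-n)(5-n)}{72576}\kappa^3+\theta_4\kappa^4+\cdots,$$

$$\eta=\frac{7+n}{12}\kappa-\frac{(5-n)(17-4n)}{3024}\kappa^2-\frac{(n+1)(5-n)(17-4n)}{435456}\kappa^3+\eta_4\kappa^4+\cdots.\tag{24}$$

For $n=0,1,2,3$ the fourth-order coefficients are

$$\theta_4=\frac{(2676,\ 808,\ 135,\ 0)}{2612736},\qquad \eta_4=\frac{(99893,\ 30344,\ 4455,\ -820)}{384072192}.$$

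The first two orders again agree with Ref. [3]. They are at most quadratic in $n$, which is why Okubo's relation holds there. The third order is cubic in $n$ and violates it.

Define

$$\Gamma_{10}=2M_{\Sigma^*}-M_\Delta-M_{\Xi^*},\qquad \rho_{10}=\frac{\Gamma_{10}}{M_{\Sigma^*}-M_\Delta}.$$

Equation (24) gives

$$2b^2\,\delta m_{10}=-\frac{\kappa^3}{18144}-\frac{3841\,\kappa^4}{64012032}+O(\kappa^5),$$

$$2b^2\,\Gamma_{10}=\frac{\kappa^2}{378}-\frac{\kappa^3}{10368}+O(\kappa^4),\qquad \rho_{10}=\frac{2\kappa}{63}\Big(1-\frac{75\kappa}{448}\Big)+O(\kappa^3).$$

Eliminating the parameters yields the corrected Okubo relation

$$\delta m_{10}=-\Gamma_{10}\left[\frac{21}{32}\,\rho_{10}+\frac{54723}{2048}\,\rho_{10}^2\right]+O(m^5).\tag{25}$$

The same $b^2$ and $\kappa$ enter both multiplets. Equations (20), (21) and (23) thus determine all eight masses from the four constants $M_{1/2}$, $M_{3/2}$, $b^2$ and $\kappa$, which is the joint description sought in Ref. [3]. The higher solutions of the same equations are the SU(3) rotation excitations, including those that originate in the $\overline{10}$, $27$ and $35$.

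The constant $\tau$ is a quantum number of these states. Take $T_1$ and $T_2$ at $\epsilon=\tau=0$. By Eq. (16), the matrix of $h$ in the basis $\phi_{xy}$ is $\mathsf H=(x-y)^{-1}(T_1-T_2)$. Define

$$\mathsf G=(x-\sigma/3)\,\mathsf H-T_1=(y-\sigma/3)\,\mathsf H-T_2 .$$

Because $T_1$ commutes with $y$ and $T_2$ commutes with $x$, we have

$$0=[T_1,T_2]=(x-y)\,[\mathsf G,\mathsf H].$$

Hence $\mathsf G$ is conserved for every $\kappa$, and its value on the state (19) is $\tau$. At $\kappa=0$ this value is

$$\tau=(x-\sigma/3)(y-\sigma/3)(x+y-2\sigma/3),$$

which is the cubic Casimir invariant up to normalization. A deformation of the cubic Casimir operator therefore survives, although flavor breaking mixes infinitely many SU(3) representations.

We close with two remarks. The first concerns the exotic sectors with $k<0$. Equation (11) still defines an operator on $\mathcal P$. The physical states come from the invariant subspace $\mathcal P_+$ with $K\ge0$, which has finite codimension. Let $\mathcal E$ be the finite set of eigenvalues of $h$ on $\mathcal P/\mathcal P_+$, and suppose $\epsilon\notin\mathcal E$. Then the functional $f\mapsto\langle\Psi|\hat f\rangle$ extends uniquely from $\mathcal P_+$ to a functional on $\mathcal P$ that vanishes on $(h-\epsilon)\mathcal P$. The extension is bounded on monomials, so step (iv) applies. In step (v), the part of the series with $K<0$ must vanish, since otherwise $\epsilon$ would lie in $\mathcal E$. The theorem therefore holds in these sectors for all $\epsilon\notin\mathcal E$.

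The second remark concerns scope. The solution is exact in the same sense as that of the Mathieu or spheroidal problem: the levels are the roots of explicit convergent expressions. It does not depend on the soliton profile or on the effective Lagrangian that fixes $M_J$, $b^2$ and $m$. It does rely on the breaking term being $1-D_{88}$. A term linear in the hypercharge can be added without changing the wave functions, but we have not treated the further breaking operators that arise in models with vector mesons or quarks [7].
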